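\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A criterion for $L_p$-solvability of stochastic parabolic
integro-differential equations}
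\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The model Zakai equation with jumps is studied for general random,
time-measurable L\'evy characteristics. Its maximal $L_p$-regularity is
characterized by one scalar condition, which requires the real part of the
symbol to be coercive on average in time and in probability. For parabolic
equations the criterion holds for $1<p<\infty$, in the Sobolev scale of any
real L\'evy symbol, with constants independent of the dimension. In fractional
Sobolev spaces with $p\geq2$ it holds without parabolicity. An example shows
that parabolicity cannot be dropped in a general scale.
\end{abstract}

\section{Introduction}

We work on a complete probability space $(\Omega,\F,\PP)$ with a complete
right-continuous filtration $(\F_t)$. It carries a cylindrical Wiener process
$W$ in a separable Hilbert space $Y$ and two adapted point measures that never
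jump simultaneously. The first, $N(dt,dy)$, has marks in
$\R^d_0=\R^d\setminus\{0\}$ and compensator $\pi_t(dy)dt$. The second has marks
in a $\sigma$-finite measure space $(U,\mathcal U,\Pi)$ and compensator
$\Pi(d\upsilon)dt$. The compensated measures are denoted by $q$ and $\eta$.
For $\lambda\geq0$ we study on $E=[0,T]\times\R^d$ the Cauchy problem
\begin{equation}\label{eq}
\begin{split}
du(t,x)={}&(A_tu-\lambda u+f)(t,x)\,dt
+[\sigma^i(t)\partial_iu(t,x)+h(t,x)]\,dW_t\\
&+\int_{\R^d_0}[u(t-,x+y)-u(t-,x)+g(t,x,y)]\,q(dt,dy)\\
&+\int_U\Phi(t,x,\upsilon)\,\eta(dt,d\upsilon),\qquad u(0,x)=u_0(x),
\end{split}
\end{equation}
where
\begin{equation}\label{op}
A_tv=(b(t),\nabla v)+\tfrac12B^{ij}(t)\partial^2_{ij}v
+\int\big[v(\cdot+y)-v-1_{|y|\leq1}(y,\nabla v)\big]\mu_t(dy).
\end{equation}
Here $\mu_t,\pi_t$ are L\'evy measures, $B(t)$ is symmetric and non-negative,
and $\sigma^i(t)\in Y$. All coefficients may be random. Write $\sigma\sigma^*$
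for the matrix $(\sigma^i\cdot\sigma^j)$. The equation is called
\emph{parabolic} if $\mu_t\geq\pi_t$ and $B\geq\sigma\sigma^*$.

A parabolic equation (\ref{eq}) models the Zakai equation for a signal made of
an observed and a hidden component. Only the hidden component smooths the
filtering density. The strengths of the hidden and the observed component at
frequency $\xi$ are, respectively,
\begin{align*}
a(t,\xi)&=\tfrac12\big((B-\sigma\sigma^*)(t)\xi,\xi\big)
+\int(1-\cos(\xi,y))(\mu_t-\pi_t)(dy),\\
\gamma(t,\xi)&=\tfrac12|\sigma^i(t)\xi_i|_Y^2+\int(1-\cos(\xi,y))\pi_t(dy).
\end{align*}

In \cite{MP}, Mikulevicius and Pragarauskas solved (\ref{eq}) in fractional
Sobolev spaces for $p\geq2$. For the order $\alpha<2$ they take
\begin{equation}\label{stable}
\mu_t(dy)=m(t,y)\frac{dy}{|y|^{d+\alpha}},\qquad
\pi_t(dy)=l(t,y)\frac{dy}{|y|^{d+\alpha}},\qquad B=0,\quad\sigma=0,
\end{equation}
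with bounded $m,l\geq0$. They assume that $m-l\geq m_0\geq0$, where $m_0$ is
non-random, nondegenerate, and smooth and homogeneous in $y$. They also impose
a cancellation condition if $\alpha=1$, and regularity of
$\Lambda g=g(t,x-y,y)$ and of $\int(\Lambda g-g)\,d\pi_t$.

In \cite{MPh1,MPh2}, Mikulevicius and Phonsom treated additive jump noise for
$1<p<\infty$ in spaces of generalized smoothness. Their L\'evy measure is
non-random and independent of time, and it satisfies scaling and nondegeneracy
conditions. For deterministic equations, singular measures were allowed by
Zhang \cite{Zh} and by Choi and Kim \cite{CK}. Recently Dong and Ryu \cite{DR}
proved the deterministic $L_p$-estimate for time-measurable $\mu_t$ such that,
for every $t$,
\[
\mu_t(|y|\geq r)\leq Kr^{-\alpha},\qquad
\int_{|(\xi,y)|\leq1}|(\xi,y)|^2\mu_t(dy)\geq\delta|\xi|^\alpha ,
\]
with cancellation if $\alpha=1$. Second order equations with unbounded or
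degenerate coefficients are studied in \cite{KK}. Degenerate Zakai equations
with coefficients depending on $x$, for which no smoothing is expected, are
solved in \cite{GW,LM}.

In this paper we replace the sufficient conditions above by a necessary and
sufficient one. Let smoothness be measured by powers of $\Psi(D)$, where
$\Psi$ is a real L\'evy symbol; in \cite{MP}, $\Psi=(1+|\xi|^2)^{\alpha/2}$.
The condition is
\begin{equation}\label{C}
\E\Big[\exp\Big\{-p\int_s^t(\lambda+a(r,\xi))\,dr\Big\}\,\Big|\,\F_s\Big]
\leq Me^{-\delta(t-s)\Psi(\xi)}.\tag{$\mathrm C_p$}
\end{equation}
For parabolic equations we need no density, scaling, cancellation or minorant
of the L\'evy measure, and no upper bound on the symbol of $A_t$. In the
setting of \cite{MP} we do not even need $m\geq l$. In both cases the
hypotheses on $\Lambda g$ are removed.

The main step in the parabolic case is that an $L_2$-inequality between
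commuting Markov generators extends to every $L_p$. We apply this to $\Psi(D)$
and to the generator of the evolution semigroup, in the sense of Howland
\cite{Ho}, acting on predictable processes. The use of imaginary powers for
maximal regularity goes back to Dore and Venni \cite{DV}. The two random shifts
in Sections 5 and 6 are taken from \cite{MP}, and the device of subtracting the
solution of a simpler equation is from Krylov \cite{Kr}.

Section 2 contains the notation and the results, and Section 3 the auxiliary
estimates. We solve the equation without noise in Section 4 and with additive
noise in Section 5. The main results are proved in Section 6.

\section{Notation, function spaces and main results}

\subsection{Notation}

We write $|\cdot|_p$ for the norm of $L_p=L_p(\R^d)$, also for functions with
values in a Hilbert space, and $p'$ for the conjugate exponent. The Schwartz
space is $\cS$, and $\psi(D)$ is the Fourier multiplier with symbol $\psi$. We
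put $\theta_yv=v(\cdot+y)$ and $\check\pi(dy)=\pi(-dy)$. A function is
\emph{band-limited} if its Fourier transform in $x$ is supported in a fixed
ball.

An operator $\cA=-\psi(D)$ of the form (\ref{op}) is a \emph{L\'evy operator}
with triplet $(b,B,\mu)$. Its \emph{size} is
$n=|b|+\operatorname{tr}B+\int(1\wedge|y|^2)\mu(dy)$. By Taylor's formula,
\begin{equation}\label{taylor}
|\cA v|_p\leq C(d)\,n\,|v|_{W^2_p},\qquad1\leq p\leq\infty .
\end{equation}
The functions $\kappa+\psi$ with a constant $\kappa\geq0$ are called
\emph{L\'evy symbols}. The associated semigroups are convolutions with
sub-probability measures. By subordination, the square root of a real L\'evy
symbol is a L\'evy symbol.

\subsection{Function spaces}

Fix $1<p<\infty$ and a real L\'evy symbol $\Psi$ with $\Psi(0)>0$, and put
$J=\Psi(D)$. Let $\cD=\bigcap_kW^k_1$. Negative powers of $J$ are convolutions
with finite measures. Together with (\ref{taylor}), this shows that every $J^s$
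is an automorphism of $\cD$ and of its dual. Let $H^s_p=J^{-s}L_p$, with norm
$|J^sv|_p$; the set $\cD$ is dense in it. The semigroup $e^{-\tau J}$ is
analytic on $L_p$ (see \cite{St}). We denote by $B_p^{\beta+1-1/p}$ the real
interpolation space $(H^\beta_p,H_p^{\beta+1})_{1-1/p,p}$, normed by
\[
|v|^p_{B_p^{\beta+1-1/p}}=\int_0^\infty|J^{\beta+1}e^{-\tau J}v|_p^p\,d\tau .
\]

Let $\bB^s_p=L_p(\Omega,\F_0;B^s_p)$. Let $\bH^s_p$ be the space of predictable
processes with
\[
|f|^p_{\bH_p^s}=\E\int_0^T|J^sf(t)|_p^p\,dt<\infty ,
\]
let $\bH^s_p(Y)$ be its $Y$-valued version, and put $\bL_p=\bH^0_p$. A
progressive process is identified with a predictable one that equals it
$dt\times d\PP$-a.e. For $\rho_t=\pi_t$, $\rho_t=\Pi$, or their direct sum, the
space $\bG^\beta_p(\rho)$ consists of the predictable $G(t,x,z)$ for which
\begin{align*}
|G|^p_{\bG^\beta_p(\rho)}={}&\E\int_0^T\!\!\int
|G(t,\cdot,z)|^p_{B_p^{\beta+1-1/p}}\,\rho_t(dz)\,dt\\
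&+1_{p\geq2}\,\E\int_E\Big(\int|J^{\beta+1/2}G(t,x,z)|^2\rho_t(dz)\Big)^{p/2}dx\,dt
\end{align*}
is finite. If $\Psi=(1+|\xi|^2)^{\alpha/2}$, $0<\alpha\leq2$, then $H^s_p$ and
$B^s_p$ are the Bessel potential and Besov spaces of order $\alpha s$. For
$p\geq2$ we then recover exactly the spaces of \cite{MP}.

\subsection{Main results}

Fix $K\geq1$.

\medskip\noindent\textbf{Assumption A.}
(i) The coefficients $b,B,\sigma,\mu,\pi$ are predictable, and a.s.
\[
\int_0^T\Big[|b|+\operatorname{tr}(B+\sigma\sigma^*)
+\int(1\wedge|y|^2)(\mu_t+\pi_t)(dy)\Big]dt<\infty .
\]
(ii) $\gamma(t,\xi)\leq K\Psi(\xi)$ for all $\omega,t,\xi$.

\medskip
Part (ii) says that the operators in the noise terms map $H^{1/2}_2$ boundedly
to $L_2$. We say that (\ref{C}) \emph{holds} if there are constants
$M,\delta>0$ such that this inequality is true a.s.\ for each
$0\leq s<t\leq T$ and $\xi\in\R^d$.

\begin{definition}\label{def}
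Let $\beta\in\R$. The input functions are \emph{admissible} if
\[
u_0\in\bB_p^{\beta+1-1/p},\quad f\in\bH^\beta_p,\quad g\in\bG^\beta_p(\pi),
\quad\Phi\in\bG^\beta_p(\Pi),\quad h\in\bH_p^{\beta+1/2}(Y),
\]
and $h=0$ when $p<2$. A \emph{solution} is an adapted c\`adl\`ag
$H^\beta_p$-valued process that satisfies the integral form of (\ref{eq}) when
paired with any $\varphi\in\cS$.
\end{definition}

By A(i) and (\ref{taylor}), all the paired integrals exist and are continuous
in probability with respect to $\varphi\in\cD$. Since $\cS$ is dense in $\cD$,
one may test against $\cD$ as well. Applying $J^\beta$ therefore reduces every
statement to $\beta=0$. Solutions of the other equations below are understood
in the same way.

\begin{theorem}\label{main}
Let $\beta\in\R$, and let Assumption \emph{A} and \emph{(\ref{C})} hold.
Suppose that one of the following is true:
\begin{itemize}
\item[\emph{(P)}] the equation is parabolic and $1<p<\infty$;
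\item[\emph{(F)}] $\Psi=(1+|\xi|^2)^{\alpha/2}$ with $\alpha\in(0,2]$,
$a\leq K\Psi$, and $2\leq p<\infty$.
\end{itemize}
Then for all admissible input functions \emph{(\ref{eq})} has a unique
solution, and
\begin{equation}\label{est}
|u|_{\bH_p^{\beta+1}}\leq C\Big(|u_0|_{\bB_p^{\beta+1-1/p}}+|f|_{\bH^\beta_p}
+|g|_{\bG_p^\beta(\pi)}+|\Phi|_{\bG_p^\beta(\Pi)}+|h|_{\bH_p^{\beta+1/2}(Y)}\Big).
\end{equation}
In case \emph{(P)}, $C=C(p,K,M,\delta)$; in particular $C$ does not depend on
$d$, $T$ or $\Psi$. In case \emph{(F)}, $C$ depends also on $d,\alpha,T$.
\end{theorem}

The converse needs neither (P) nor (F).

\begin{theorem}\label{nec}
Let $1<p<\infty$, $\beta\in\R$, and let Assumption \emph{A} hold. Suppose that
$|u|_{\bH_p^{\beta+1}}\leq C_0|f|_{\bH_p^\beta}$ for every solution of
\emph{(\ref{eq})} in which all input functions except $f$ vanish. Then
\emph{(\ref{C})} holds with $\delta=p/(4C_0)$ and $M=M(p,KC_0)$.
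\end{theorem}

For the equation of \cite{MP} we obtain the following.

\begin{corollary}\label{cor}
Let $p\geq2$, $\beta\in\R$ and $\Psi=(1+|\xi|^2)^{\alpha/2}$. Assume
\emph{(\ref{stable})} if $\alpha<2$, and $\mu=\pi=0$ if $\alpha=2$. Let
$m,l,b,B,\sigma$ be predictable and bounded. Then \emph{(\ref{eq})} is uniquely
solvable for all admissible input functions, with the estimate
\emph{(\ref{est})}, if and only if \emph{(\ref{C})} holds. It suffices that for
some constants $\delta_1,M_1>0$, a.s.,
\begin{equation}\label{avg}
\int_s^ta(r,\xi)\,dr\geq\delta_1(t-s)|\xi|^\alpha-M_1,
\qquad0\leq s<t\leq T,\ \xi\in\R^d .
\end{equation}
For non-random coefficients \emph{(\ref{avg})} is also necessary.
\end{corollary}

Indeed, here $|a|+\gamma\leq C|\xi|^\alpha$ and
$|\xi|^\alpha\leq\Psi\leq1+|\xi|^\alpha$, so Theorems \ref{main} and \ref{nec}
apply.

\begin{remark}
(a) For $\alpha<2$ the hypotheses of \cite{MP} give $a\geq c|\xi|^\alpha$, and
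hence (\ref{avg}). For $\alpha=2$ the corollary shows that the matrix that must
be positive is $B-\sigma\sigma^*$. The factor $\frac12$ before
$\sigma^i\cdot\sigma^j$ in Assumption A(iii) of the arXiv version of \cite{MP}
should thus be omitted. If the whole symbol of $A_t$ is bounded by $K\Psi$, as
in \cite{MP}, then $Au\in\bH^\beta_p$ by Corollary \ref{mult} below. Our
solution is then a strong solution in the sense of that paper.

(b) The operator may be degenerate at almost every time. Take $d=\alpha=T=1$
and $l=0$. For $2^{-j-1}<|y|\leq2^{-j}$, $j\geq1$, put $m(t,y)=1$ if the $j$th
binary digit of $t$ is $0$. Put $m=0$ in all other cases. If
$2^j\leq|\xi|<2^{j+1}$, then $\int_s^ta\,dr\geq c\,2^j((t-s)/2-2^{-j})$, so
(\ref{avg}) holds. But almost every $t$ has arbitrarily long blocks of digits
$1$, and for such $t$ we have $\liminf_{|\xi|\to\infty}a(t,\xi)/|\xi|=0$.

(c) Let $A_t=A$ be any fixed L\'evy operator, $\sigma=0$, $\pi=0$ and
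$\Psi=1+a$. Then (\ref{C}) holds with $\delta=p$ and $M=e^{pT}$. So the
solvability theorem of \cite{MPh2}, with Besov spaces defined by interpolation,
holds for every L\'evy measure. Taking $\Psi=\lambda+|\xi|^\alpha$, one gets
the unweighted estimate of $(-\Delta)^{\alpha/2}u$ in \cite{DR} without the
upper bound on $\mu_t$ and without cancellation.
\end{remark}

One cannot combine the arbitrary scale of (P) with the absence of parabolicity
in (F).

\begin{proposition}\label{counter}
Let $1<p<\infty$, $p\neq2$, $d=1$ and $\beta=\lambda=0$. There are a symbol
$\Psi$, a number $\eps>0$ and non-random time-independent coefficients such
that $\gamma\leq4\Psi$ and $\eps(\Psi-1)\leq a\leq5\Psi$, but
\emph{(\ref{est})} fails.
\end{proposition}

We do not obtain a criterion for non-parabolic equations when $p<2$.

\section{Auxiliary results}

\subsection{Comparison of generators}

We use the following consequence of the transference principle (see
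\cite{CW,CP}). Let $S$ be a $\sigma$-finite measure space and $1<r<\infty$. If
$\sA$ is invertible and $-\sA$ generates a strongly continuous semigroup of
positive contractions on $L_r(S)$, then
\begin{equation}\label{bip}
\|\sA^{it}\|_r\leq C(r)e^{2|t|},\qquad t\in\R .
\end{equation}
Here $\|\cdot\|_r$ is the operator norm.

\begin{lemma}\label{extra}
Let $e^{-t\sA}$ and $e^{-t\sB}$ be commuting semigroups of positive
contractions that are strongly continuous and exponentially stable on every
$L_r(S)$, $1<r<\infty$. If $\|\sA\sB^{-1}\|_2\leq K_0$, then for $1<p<\infty$
the operator $\sB^{-1}$ maps $L_p(S)$ into the domain of $\sA$, and
$\|\sA\sB^{-1}\|_p\leq C(p)K_0$.
\end{lemma}

\begin{proof}
The Yosida approximation
\[
\sA_\eps=(\sA^{-1}+\eps)^{-1}=\eps^{-1}\big(1-(1+\eps\sA)^{-1}\big)
\]
is invertible and has norm at most $2/\eps$, and $e^{-t\sA_\eps}$ is a positive
contraction. Define $\sB_{\eps^2}$ likewise. Then
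$V(z)=\sA_\eps^z\sB_{\eps^2}^{-z}$ is an entire group of operators acting
consistently on all $L_r(S)$, and
\[
V(1)=(1+\eps\sA)^{-1}\sA\sB^{-1}+\eps^2\sA_\eps,\qquad
\|V(1)\|_2\leq K_0+2\eps .
\]
Choose an integer $k=k(p)\geq2$ so large that
$\frac1p=(1-\frac1k)\frac1r+\frac1{2k}$ for some $r\in(1,\infty)$. By
(\ref{bip}) and the identity $V(k+it)=V(1)^kV(it)$,
\[
\|V(it)\|_r\leq C(p)e^{4|t|},\qquad
\|V(k+it)\|_2\leq C(K_0+2\eps)^ke^{4|t|}.
\]
Stein's interpolation theorem on the strip $0\leq\operatorname{Re}z\leq k$
gives $\|V(1)\|_p\leq C(p)(K_0+2\eps)$.

For $f\in L_p(S)$ put $v_\eps=(1+\eps\sA)^{-1}\sB^{-1}f$. Then
$v_\eps\to\sB^{-1}f$ and $\limsup|\sA v_\eps|_p\leq C(p)K_0|f|_p$ as
$\eps\to0$. Since $\sA$ is closed and $L_p(S)$ is reflexive, the assertion
follows.
\end{proof}

\begin{corollary}\label{mult}
If $\psi_1,\psi_2$ are L\'evy symbols and $|\psi_1|\leq K_0|\psi_2|$, then
\[
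|\psi_1(D)v|_p\leq C(p)K_0|\psi_2(D)v|_p,\qquad v\in\cD,\ 1<p<\infty .
\]
In particular, \emph{A(ii)} implies $|\gamma(t,D)v|_p\leq C(p)K|Jv|_p$ for
$v\in H_p^1$.
\end{corollary}

\begin{proof}
Since $\operatorname{Re}\psi_2\geq0$, we have
$|\psi_1+\eps^2|\leq(K_0+\eps)|\psi_2+\eps|$. Apply Lemma \ref{extra} to these
two symbols and let $\eps\to0$.
\end{proof}

Bounds of this kind with explicit constants are known when the numerator is
dominated at the level of L\'evy measures or of generators; see \cite{BB,BHV}.
Here only the symbols are compared.

\subsection{Square functions}

For $\kappa>0$ put
\[
\mathcal G_\kappa v=\Big(\int_0^\infty|(\tau J)^\kappa e^{-\tau J}v|^2
\frac{d\tau}\tau\Big)^{1/2}.
\]
The Littlewood--Paley--Stein theorem for symmetric contraction semigroups
\cite{St,Co,Me} states that
\begin{equation}\label{lps}
C^{-1}|v|_p\leq|\mathcal G_\kappa v|_p\leq C|v|_p,\qquad C=C(p,\kappa).
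\end{equation}
It holds for every choice of $\Psi$, and it extends to Hilbert space valued $v$
by Khintchine's inequality.

The next lemma is a known form of the parabolic Littlewood--Paley inequality
(compare \cite{Kr,NVW}). We prove it in order to track the constant.

\begin{lemma}\label{plp}
Let $p\geq2$, let $\rho_s$ be a $\sigma$-finite kernel, and let $\|\cdot\|_s$
be the norm of $L_2(\rho_s)$. Then for measurable $G(s,x,z)$,
\[
\int_E\Big(\int_0^t\|J^{1/2}e^{-(t-s)J}G(s,x)\|_s^2\,ds\Big)^{p/2}dx\,dt
\leq C(p)\int_E\|G(s,x)\|_s^p\,dx\,ds .
\]
\end{lemma}

\begin{proof}
Put $F_\kappa(\tau)=(\tau J)^\kappa e^{-\tau J}G(s,x)$. Since
$\tau F_{1/2}'=\frac12F_{1/2}-F_{3/2}$, on each interval $I=[2^k,2^{k+1}]$ we
have
\[
\sup_I\|F_{1/2}\|_s^2\leq
C\int_I\big(\|F_{1/2}\|_s^2+\|F_{3/2}\|_s^2\big)\frac{d\tau}\tau .
\]
Let $w\geq0$ have norm one in $L_{(p/2)'}(E)$, extend it by zero, and let
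$\mathcal Mw$ be its Hardy--Littlewood maximal function in $t$. Then
$\int_Iw(s+\tau,x)\,d\tau/\tau\leq C\mathcal Mw(s,x)$. Summing over $k$, we get
\[
\int_E\int_0^\infty\|F_{1/2}(\tau)\|_s^2\,w(s+\tau,x)\frac{d\tau}\tau\,dx\,ds
\leq C\int_E\big[(\mathcal G_{1/2}G)^2+(\mathcal G_{3/2}G)^2\big]\mathcal Mw\,dx\,ds .
\]
Now use H\"older's inequality, the maximal theorem, and (\ref{lps}) for each
$s$. Then take the supremum over $w$.
\end{proof}

\begin{lemma}\label{noise}
Let $p\geq2$ and let \emph{A(ii)} hold. For fixed $(\omega,t)$ and either sign,
\begin{gather}
\int\!\!\int_0^\infty|(\theta_{\pm y}-1)e^{-\tau J}v|_p^p\,d\tau\,\pi_t(dy)
\leq2^{p-2}K|v|^p_p,\qquad v\in L_p,\label{n1}\\
\Big|\Big(|\sigma^i\partial_iv|_Y^2+\int|(\theta_{\pm y}-1)v|^2\pi_t(dy)\Big)^{1/2}\Big|_p
\leq C(p)K^{1/2}|J^{1/2}v|_p,\qquad v\in H^{1/2}_p.\label{n2}
\end{gather}
\end{lemma}

\begin{proof}
Consider the map $v\mapsto(\theta_{\pm y}-1)e^{-\tau J}v$, with values in
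functions of $(\tau,y,x)$. Its norm is at most $2$ on $L_\infty$. By
Plancherel's theorem it is at most $\sup(\gamma/\Psi)^{1/2}$ on $L_2$.
Interpolation gives (\ref{n1}).

For (\ref{n2}) we combine Meyer's martingale argument \cite{Mey} with Corollary
\ref{mult}. We may assume $v\in\cD$. Put $\pi^\circ=(\pi_t+\check\pi_t)/2$ and
\[
\mathsf Dv=(\sigma^i\partial_iv,\ \theta_yv-v)\in Y\oplus L_2(\pi^\circ),
\qquad\Gamma(v)=|\mathsf Dv|^2 .
\]
Let $Z$ be a symmetric L\'evy process with semigroup
$T_\tau=e^{-\tau\gamma(t,D)}$. Put $\Theta=\gamma(t,\cdot)+K\Psi(0)$ and
$w=\Theta(D)^{1/2}v$. Apply (\ref{lps}) to $\mathsf Dv$, with $\Theta$ in place
of $\Psi$, and use Jensen's inequality
$\Gamma(T_{2\tau}w)\leq T_\tau\Gamma(T_\tau w)$. This gives
\[
|\mathsf Dv|_p^p\leq C\int\Big(\int_0^\infty T_\tau\Gamma(T_\tau w)(x)\,d\tau\Big)^{p/2}dx .
\]
Fix $R>0$. The martingale $T_{R-s}w(x+Z_s)$, $s\leq R$, has predictable
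quadratic variation $Q(x)=\int_0^R\Gamma(T_{R-s}w)(x+Z_s)\,ds$ at time $R$. By
symmetry of $Z$,
\[
\int_0^RT_\tau\Gamma(T_\tau w)(x)\,d\tau=\E\,Q(x-Z_R).
\]
By Jensen's inequality, translation invariance and Burkholder's inequality for
$p\geq2$,
\[
\int\big(\E\,Q(x-Z_R)\big)^{p/2}dx\leq\int\E\,Q(x)^{p/2}dx
\leq C\int\E|w(x+Z_R)|^pdx=C|w|_p^p .
\]
Let $R\to\infty$. Finally, $\Theta^{1/2}\leq(2K)^{1/2}\Psi^{1/2}$, so
$|w|_p\leq CK^{1/2}|J^{1/2}v|_p$ by Corollary \ref{mult}.
\end{proof}

\subsection{Stochastic integrals}

From now on $\beta=0$. As $q$ and $\eta$ have no common jumps, together they
form one compensated point measure $\zeta$ on the disjoint union of $\R_0^d$
and $U$, with kernel $\rho_t=\pi_t\oplus\Pi$. For real predictable $G$ (see
\cite{MR}),
\begin{equation}\label{bdg}
\E\sup_{t\leq T}\Big|\int_0^t\!\!\int G\,d\zeta\Big|^p\leq C(p)\,\E\Big[
\int_0^T\!\!\int|G|^pd\rho_t\,dt
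+1_{p\geq2}\Big(\int_0^T\!\!\int G^2d\rho_t\,dt\Big)^{p/2}\Big].
\end{equation}
For Wiener integrals the same holds with the quadratic term alone when
$p\geq2$. Let $u_0,h$ be admissible and $G\in\bG^0_p(\rho)$, and put
\begin{equation}\label{M}
\mathsf M_t=u_0+\int_0^th\,dW+\int_0^t\!\!\int G\,d\zeta,\qquad
[\![\mathsf M]\!]=|u_0|_{\bB_p^{1-1/p}}+|h|_{\bH_p^{1/2}(Y)}+|G|_{\bG_p^0(\rho)}.
\end{equation}
Integrating (\ref{bdg}) in $x$, as in \cite[Section 3.1]{MP}, we see that
$\mathsf M$ is c\`adl\`ag in $L_p$ and
\begin{equation}\label{supM}
\E\sup_t|\mathsf M_t|_p^p\leq C(p,T,\Psi(0))[\![\mathsf M]\!]^p .
\end{equation}

Let $L_t$ be the L\'evy operator with triplet $(b,\sigma\sigma^*,\pi_t)$, and
put
\[
\tilde A_t=A_t-L_t,\qquad
X_t=\int_0^tb\,ds+\int_0^t\sigma\,dW+\int_0^t\!\!\int_{|y|\leq1}y\,dq
+\int_0^t\!\!\int_{|y|>1}y\,dN .
\]
The real part of the symbol of $-\tilde A_t$ is $a(t,\xi)$, and
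$L_t+L_t^*=-2\gamma(t,D)$. We need the It\^o--Wentzell formula in the following
form.

\begin{lemma}\label{iw}
Let \emph{A(i)} hold, and let $w$ be adapted and c\`adl\`ag in $L_p$, with
\[
dw=F\,dt+H\,dW+\int G\,q(dt,dy)+\int\Phi\,\eta(dt,d\upsilon).
\]
Suppose that $F\in L_1(0,T;W^{-2}_p)$ a.s.\ and that $\Phi$ is admissible.
Suppose also that either $H,G$ are admissible, or $H=\sigma^i\partial_iw$ and
$G=(\theta_y-1)w(t-)$. Then, with $L^+=L$ and $L^-=L^*$,
\begin{align*}
d(\theta_{\pm X_t}w)=\theta_{\pm X_{t-}}\Big\{&dw+\Big[L_t^\pm w
\pm\sigma^i\cdot\partial_iH+\int(\theta_{\pm y}-1)G\,\pi_t(dy)\Big]dt\\
&\pm\sigma^i\partial_iw\,dW+\int(\theta_{\pm y}-1)(w(t-)+G)\,q(dt,dy)\Big\}
\end{align*}
when paired with any $\varphi\in\cS$.
\end{lemma}

\begin{proof}
The space $W^{-2}_p$ embeds in the Hilbert space
$\mathcal H=\{v:(1+|x|^2)^{-d}v\in W_2^{-d-2}\}$. Under the hypotheses, a.s.,
the Hilbert--Schmidt norm of $H$ is square integrable in $t$, and
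$|G|_{\mathcal H}\wedge|G|^2_{\mathcal H}$ is integrable with respect to
$\pi_t(dy)dt$. The same is true of $\Phi$ with respect to $\Pi(d\upsilon)dt$.
So $w$ is an $\mathcal H$-valued semimartingale. Apply It\^o's formula in
Hilbert space \cite{Met} to the process $(w,X)$ and the smooth function
$(v,z)\mapsto\langle v,\theta_{\mp z}\varphi\rangle$ on $\mathcal H\times\R^d$.

At the jumps of $\eta$ there is no correction term, because $X$ does not jump
and the function is linear in $v$. At a jump $y$ of $N$, the process
$\theta_{\pm X}w$ jumps by
$\theta_{\pm X_{t-}}[\theta_{\pm y}(w(t-)+G)-w(t-)]$. For $|y|\leq1$ the
correction term is at most a locally bounded multiple of
\[
|y|^2+|y||G|_{\mathcal H}\leq2|y|^2+|G|_{\mathcal H}\wedge|G|_{\mathcal H}^2 .
\]
For $|y|>1$ the pairing of $(\theta_{\pm y}-1)(w(t-)+G)$ with a shift of
$\varphi$ is at most $C(|w(t-)|_p+|G|_p)$. Both bounds are a.s.\ integrable
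with respect to $\pi_t(dy)dt$ over the respective regions. Hence the sums over
jumps can be compensated, which gives the formula.
\end{proof}

Put $\Lambda g(t,\cdot,y)=\theta_{-y}g(t,\cdot,y)$ and, in the weak sense,
\[
I(g,h)=\int(\Lambda g-g)\,\pi_t(dy)-\sigma^i\cdot\partial_ih .
\]

\begin{corollary}\label{red}
\emph{(a)} If $u$ solves \emph{(\ref{eq})} with zero input functions, then
$w=\theta_{-X}u$ solves $dw=(\tilde A_tw-\lambda w)dt$, $w(0)=0$.

\emph{(b)} Let the input functions be admissible, $\Lambda g\in\bG^0_p(\pi)$
and $I(g,h)\in\bL_p$. If $w(0)=u_0$ and
\begin{equation}\label{reduced}
dw=(\tilde A_tw-\lambda w)dt+\theta_{-X_{t-}}\Big\{(f+I(g,h))dt+h\,dW
+\int\Lambda g\,dq+\int\Phi\,d\eta\Big\},
\end{equation}
then $u=\theta_Xw$ solves \emph{(\ref{eq})}.
\end{corollary}

\begin{proof}
For $g=(\theta_y-1)v$ and $h=\sigma^i\partial_iv$ we have
\begin{equation}\label{I}
I(g,h)=\int(2-\theta_y-\theta_{-y})v\,\pi_t(dy)
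-\sigma^i\cdot\sigma^j\partial^2_{ij}v=2\gamma(t,D)v .
\end{equation}
For (a), use Lemma \ref{iw} with the minus sign. The stochastic integrals
cancel. By (\ref{I}), the drift is given by the operator
$A_t-\lambda+L_t^*+2\gamma(t,D)=\tilde A_t-\lambda$. For (b), use the plus
sign. The terms $\sigma^i\cdot\partial_ih+\int(g-\Lambda g)\,d\pi_t$ cancel
$I(g,h)$, and the integrand of $q$ becomes $(\theta_y-1)u(t-)+g$.
\end{proof}

\section{Model problem. Partial case I}

In this section we solve the equation without noise,
\begin{equation}\label{det}
dz=(\cA_tz-\lambda z+f)\,dt,\qquad z(0)=0,\qquad f\in\bL_p .
\end{equation}
Here $\cA_t=-\psi(t,D)$ is a difference of two L\'evy operators whose triplets
are predictable and whose sizes are a.s.\ integrable in $t$.

Consider the $L_p$-functions with spectrum in a given ball. By (\ref{taylor})
and Bernstein's inequality, the $\cA_t$ are commuting bounded operators on this
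space, with norms integrable in $t$. So for band-limited $f$ the unique
band-limited solution is
\begin{equation}\label{R}
\cR f(t)=\int_0^tP_{s,t}f(s)\,ds,\qquad
P_{s,t}=\exp\Big\{-\int_s^t(\lambda+\psi(r,D))\,dr\Big\}.
\end{equation}
Convolving with functions $\varphi$ such that $\hat\varphi\in C_0^\infty$, we
see that (\ref{det}) always has at most one solution.

If $\cA_t$ is a L\'evy operator, then $P_{s,t}$ is a convolution with a
sub-probability measure. By approximation, $\cR f$ is then a solution for every
$f\in\bL_p$. It is continuous in $L_p$, and
\begin{equation}\label{supR}
\sup_t|\cR f(t)|_p\leq\int_0^T|f(s)|_p\,ds .
\end{equation}

\subsection{L\'evy operators}

\begin{proposition}\label{pos}
Let $1<p<\infty$, let $\cA_t$ be L\'evy operators, and let \emph{(\ref{C})}
hold with $\operatorname{Re}\psi$ in place of $a$. Then
$|\cR f|_{\bH^1_p}\leq C(p,M,\delta)|f|_{\bL_p}$.
\end{proposition}

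\begin{proof}
The exponential in (\ref{C}) is now at most one. So (\ref{C}) implies
$(\mathrm C_2)$, with new constants $M,\delta$: directly if $p\leq2$, and by
Jensen's inequality if $p>2$.

The space $\bL_r$ is the $L_r$-space over $(0,T]\times\Omega\times\R^d$ with
the product of the predictable and Borel $\sigma$-algebras. Define on it
\[
S_\tau f(t)=1_{t>\tau}P_{t-\tau,t}f(t-\tau),\qquad\tau\geq0 .
\]
The symbol of $P_{t-\tau,t}$ is adapted and continuous in $t$, so $S_\tau$
preserves predictability. The $S_\tau$ form a semigroup of positive
contractions that vanishes for $\tau\geq T$ and commutes with $e^{-sJ}$. It is
strongly continuous. Indeed, for $f=\phi(t,\omega)\varphi(x)$ with bounded
$\phi$ and $\varphi\in\cS$, this follows from (\ref{taylor}), continuity of
translations in $t$ and dominated convergence; such $f$ span a dense set.
Writing $S_\tau=e^{-\tau\sB}$, we have $\sB^{-1}=\int_0^TS_\tau d\tau=\cR$.

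Let $f\in\bL_2$. Since $\hat f(s,\xi)$ is $\F_s$-measurable, $(\mathrm C_2)$
gives
\[
\E\int_0^T|\widehat{S_\tau f}(t,\xi)|^2dt
\leq Me^{-\delta\tau\Psi(\xi)}\,\E\int_0^T|\hat f(s,\xi)|^2ds .
\]
Take square roots, integrate in $\tau$ for fixed $\xi$, and use Plancherel's
theorem. This yields $\|J\sB^{-1}\|_2\leq2M^{1/2}/\delta$. Lemma \ref{extra}
with $\sA=J$ completes the proof.
\end{proof}

\subsection{Signed kernels}

Without parabolicity $P_{s,t}$ need not be positive. We dominate its dyadic
pieces by a positive evolution.

\begin{proposition}\label{signed}
Let Assumption \emph{A}, \emph{(\ref{C})} and \emph{(F)} hold, and let
$\cA_t=\tilde A_t$. Then \emph{(\ref{det})} has a solution, and
$|z|_{\bH_p^1}\leq C|f|_{\bL_p}$ with $C=C(p,K,M,\delta,d,\alpha,T)$.
\end{proposition}

\begin{proof}
The operator $\cA_t^+=\tilde A_t-4\gamma(t,D)$ is a L\'evy operator with
triplet $(0,B^+,\mu^+)$, where
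\[
B^+=B+3\sigma\sigma^*,\qquad\mu^+=\mu+\pi+2\check\pi\geq|\mu-\pi| .
\]
Let $Q_{s,t}=\exp\int_s^t\cA^+_rdr$ be its Markov evolution. The real part of
the symbol of $-\cA_t^+$ is at most $5K\Psi$. Averaging this inequality over a
centered Gaussian vector $\xi$ with covariance $\varrho^{-2}$ times the
identity, we get
\begin{equation}\label{tail}
\varrho^{-2}\operatorname{tr}B^+(t)+\int(1\wedge|y/\varrho|^2)\,\mu^+_t(dy)
\leq C_1\varrho^{-\alpha},\qquad0<\varrho\leq1,
\end{equation}
with $C_1=C_1(d,K)$.

\smallskip
$1^0$. \emph{Domination.} Let $\ell\geq2$ be a constant chosen below, and let
$2^j\geq\ell$. Put
\begin{gather*}
\varrho=\ell2^{-j},\qquad\eps=C_1\ell^{-\alpha},\qquad\tau=2^{j\alpha}(t-s),
\qquad k_j(x)=2^{jd}(1+2^j|x|)^{-d-1},\\
e_{s,t}(\xi)=\exp\Big\{-\int_s^t(\lambda+a(r,\xi))\,dr\Big\},\qquad
Z_j(s,t)=\int_{1/4\leq|\xi|\leq4}e_{s,t}(2^j\xi)\,d\xi .
\end{gather*}
We claim that if $v$ has spectrum in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$, then
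\begin{equation}\label{dom}
|P_{s,t}v|\leq C(1+\tau)^{2d+2}e^{4\eps\tau}Z_j(s,t)\,Q_{s,t}(k_j*|v|),
\qquad C=C(d,K,\ell).
\end{equation}

Split the jumps at $|y|=\varrho$. This gives $P_{s,t}=\theta_{x_0}P'P''$, where
\[
x_0=-\int_s^t\!\!\int_{\varrho<|y|\leq1}y\,(\mu_r-\pi_r)(dy)\,dr,\qquad
P''=\exp\int_s^t\!\!\int_{|y|>\varrho}(\theta_y-1)(\mu_r-\pi_r)(dy)\,dr ,
\]
and $P'$ has the symbol $e^{-\lambda(t-s)-\phi(\xi)}$ with
\[
\phi(\xi)=\int_s^t\Big[\tfrac12((B-\sigma\sigma^*)\xi,\xi)
+\int_{|y|\leq\varrho}\big(1-e^{i(\xi,y)}+i(\xi,y)\big)(\mu_r-\pi_r)(dy)\Big]dr .
\]
In the same way $Q_{s,t}=\theta_{x_0}Q'Q''$. The shift is the same because
$\mu^+-(\mu-\pi)$ is symmetric.

By (\ref{tail}), $\int_s^t\mu_r^+(|y|>\varrho)\,dr\leq\eps\tau$. Expanding the
exponentials in series, we get $|P''w|\leq e^{2\eps\tau}Q''|w|$ for every $w$.
The same bound shows that the symbol of $P'$ is at most
$e^{2\eps\tau}e_{s,t}(\xi)$ in modulus. Again by (\ref{tail}), the derivatives
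of $\xi\mapsto\phi(2^j\xi)$ of orders $1,\dots,d+1$ are at most $C\tau$ on
$|\xi|\leq4$. Take $\chi\in C_0^\infty(\{1/4<|\xi|<4\})$ equal to one on
$\{1/2\leq|\xi|\leq2\}$. Integrating by parts $d+1$ times, we find that the
kernel of $\chi(2^{-j}D)P'$ is bounded in modulus by
\[
C(1+\tau)^{d+1}e^{2\eps\tau}Z_j(s,t)\,k_j .
\]
Finally, $Q'$ averages over shifts by a random vector with second moment at
most $C\tau2^{-2j}$. Since $k_j(x+y)\geq(1+2^j|y|)^{-d-1}k_j(x)$, Chebyshev's
inequality gives $k_j\leq C(1+\tau)^{d+1}Q'k_j$. These bounds prove
(\ref{dom}).

\smallskip
$2^0$. \emph{Choice of $\ell$.} Put $p_1=p+\delta/(2K)$. Since
$a\geq-\gamma\geq-K\Psi$, condition (\ref{C}) gives
$\E[e_{s,t}^{p_1}|\F_s]\leq Me^{-\delta(t-s)\Psi/2}$. Also
$\Psi(2^j\xi)\geq2^{j\alpha}/16$ for $|\xi|\geq1/4$. Put $c=\delta/(96p_1)$ and
$\Xi_j=e^{3c\tau}Z_j$. By Minkowski's inequality,
\begin{equation}\label{Xi}
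\E[\Xi_j(s,t)^{p_1}|\F_s]\leq C .
\end{equation}
Fix $\ell$ so that $4\eps\leq c$. Then (\ref{dom}) gives
$|P_{s,t}v|\leq Ce^{-c\tau}\Xi_j\,Q_{s,t}(k_j*|v|)$.

\smallskip
$3^0$. \emph{Summation.} Let $f$ be band-limited, and let $f=\sum_{j\geq0}f_j$
be its usual dyadic decomposition in $x$. Put $F_j=k_j*|f_j|$. By the
Fefferman--Stein and Littlewood--Paley inequalities,
$|(\sum F_j^2)^{1/2}|_{\bL_p}\leq C|f|_{\bL_p}$. Let
$\kappa_j(t)=c2^{j\alpha}e^{-c2^{j\alpha}t}$, a probability density on
$(0,\infty)$. For $2^j\geq\ell$, step $2^0$ and the Cauchy--Schwarz inequality
give
\begin{equation}\label{cs}
|2^{j\alpha}\cR f_j(t)|^2\leq
C\int_0^t\kappa_j(t-s)\,\Xi_j(s,t)^2\,Q_{s,t}[F_j(s)^2]\,ds .
\end{equation}

For $v\geq0$ on $E$ put
\[
\mathcal Nv(s)=\sup_j\int_s^T\kappa_j(t-s)\,Q^*_{s,t}v(t)\,dt .
\]
For fixed $\omega$, the integrals here are Abel means of the semigroup
$v\mapsto1_{s+t<T}Q^*_{s,s+t}v(s+t)$, $t\geq0$. This semigroup is strongly
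continuous on $L_1(E)$ and contracts both $L_1(E)$ and $L_\infty(E)$. By the
Hopf--Dunford--Schwartz maximal theorem \cite[Section VIII.7]{DS},
$\mathcal N$ is bounded on $L_r(E)$ for $1<r\leq\infty$, with a bound depending
only on $r$.

Now put $r=(p/2)'$ and $r_1=(p_1/2)'<r$. Let $w\geq0$ have norm one in
$L_r(\Omega\times E)$. The function
$w^*(s)=(\E[\mathcal N(w^{r_1})(s)|\F_s])^{1/r_1}$ has $L_r$-norm at most $C$,
because $r/r_1>1$. By H\"older's and Jensen's inequalities and (\ref{Xi}),
\[
\E\Big[\int_s^T\kappa_j(t-s)\,\Xi_j(s,t)^2\,Q_{s,t}^*w(t)\,dt\,\Big|\,\F_s\Big]
\leq Cw^*(s).
\]
As $F_j(s)$ is $\F_s$-measurable, (\ref{cs}) yields
\[
\E\int_Ew\sum_{2^j\geq\ell}|2^{j\alpha}\cR f_j|^2\,dx\,dt
\leq C\,\E\int_Ew^*\sum_jF_j^2\,dx\,ds\leq C|f|^2_{\bL_p}.
\]

For the finitely many $j$ with $2^j<\ell$, write
\[
P_{s,t}=e^{-\lambda(t-s)}Q_{s,t}\exp\Big\{4\int_s^t\gamma(t',D)\,dt'\Big\}.
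\]
By Corollary \ref{mult}, the operators $\gamma(t,D)$ are uniformly bounded on
$L_p$-functions with spectrum in $\{|\xi|\leq2\ell\}$. So
$|\cR f_j|_{\bL_p}\leq C|f|_{\bL_p}$ for these $j$, with $C$ depending on $T$.
The Littlewood--Paley description of Bessel potential spaces now gives
$|\cR f|_{\bH_p^1}\leq C|f|_{\bL_p}$.

\smallskip
$4^0$. For general $f$ take band-limited $f^n\to f$ in $\bL_p$. Then
$z^n=\cR f^n$ converges in $\bH^1_p$. Moreover, $z^n$ solves (\ref{det}) with
the L\'evy operator $\cA^+_t$ and the free term $f^n+4\gamma(t,D)z^n$, which
converges in $\bL_p$. By (\ref{supR}), $\E\sup_t|z^n-z^{n'}|_p^p\to0$. The
limit is the required solution.
\end{proof}

\section{Model problem. Partial case II}

We now add noise that does not depend on the solution. With $\mathsf M$ as in
(\ref{M}), consider
\begin{equation}\label{add}
du=(\cA_tu-\lambda u+f)\,dt+d\mathsf M_t,\qquad u(0)=u_0 .
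\end{equation}

\begin{theorem}\label{thmadd}
Under the hypotheses of Theorem \ref{main}, let $\cA_t=A_t$ or
$\cA_t=\tilde A_t$. Then \emph{(\ref{add})} has a solution, and
$|u|_{\bH^1_p}\leq C(|f|_{\bL_p}+[\![\mathsf M]\!])$, with $C$ as in Theorem
\ref{main}.
\end{theorem}

We first solve the equation with an additional damping term $-Ju$.

\begin{lemma}\label{damp}
Let $\cA^+_t$ be L\'evy operators with predictable triplets $(b^+,B^+,\mu^+)$
and a.s.\ integrable size $n(t)$. Then the problem
\[
dv=(\cA_t^+-J-\lambda)v\,dt+d\mathsf M_t,\qquad v(0)=u_0,
\]
has a solution with $\E\sup_t|v(t)|_p^p<\infty$ and
$|v|_{\bH^1_p}\leq C(p)[\![\mathsf M]\!]$.
\end{lemma}

\begin{proof}
$1^0$. Let $\cA^+=0$. Put $J_\lambda=J+\lambda$ and
$\mathsf M^\eps=e^{-\eps J}\mathsf M$, which is c\`adl\`ag in $H^1_p$. The
solution corresponding to $\mathsf M^\eps$ is
\[
v^\eps(t)=\mathsf M_t^\eps-\int_0^tJ_\lambda e^{-(t-s)J_\lambda}\mathsf M^\eps_s\,ds
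=e^{-tJ_\lambda}\mathsf M_0^\eps+\int_0^te^{-(t-s)J_\lambda}\,d\mathsf M^\eps_s ,
\]
where the second equality is the stochastic Fubini theorem. Apply (\ref{bdg})
to $Jv^\eps(t,x)$ for fixed $(t,x)$, drop the factors $e^{-\lambda(t-s)}\leq1$,
and integrate over $E$. The initial term and the term with $|G|^p$ are bounded
by the definition of the norm of $B_p^{1-1/p}$. The quadratic terms are bounded
by Lemma \ref{plp}, applied to $J^{1/2}G$ and $J^{1/2}h$, with $Y$ identified
with a subspace of $\ell_2$. Hence
$|v^\eps|_{\bH_p^1}\leq C(p)[\![\mathsf M^\eps]\!]$.

The same bound holds for the differences $v^\eps-v^{\eps'}$, and
$[\![\mathsf M^\eps-\mathsf M]\!]\to0$ by dominated convergence. So $v^\eps$
converges in $\bH_p^1$. By the equation and (\ref{supM}), also
$\E\sup_t|v^\eps-v^{\eps'}|_p^p\to0$. The limit has the required properties.

\smallskip
$2^0$. In general, take a second filtered space
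$(\bar\Omega,\bar\F,(\bar\F_t),\bar\PP)$ with a Wiener process $\bar W$ in
$\R^d$ and a Poisson measure $\bar N$ of intensity $dt\,dz/z^2$ on
$[0,T]\times\R_0$. Let $\bar q$ be the compensated measure. By
\cite[Lemma 14.50]{Ja}, there is a predictable function $c(t,z)$ such that
$\mu^+_t$ is the restriction to $\R^d_0$ of the image of $dz/z^2$ under
$c(t,\cdot)$. On $\Omega\times\bar\Omega$, with the augmented product
filtration, put
\[
\bar X_t=\int_0^tb^+ds+\int_0^t(B^+)^{1/2}d\bar W
+\int_0^t\!\!\int_{|c|\leq1}c\,d\bar q+\int_0^t\!\!\int_{|c|>1}c\,d\bar N .
\]
By independence, $\bar X$ and $\zeta$ have no common jumps.

Let $V$ be the solution from step $1^0$ on the product space, with input
functions $u_0$, $\theta_{-\bar X_{t-}}h$ and $\theta_{-\bar X_{t-}}G$. Put
$\tilde v=\theta_{\bar X}V$. All our norms are invariant under shifts, so
$|\tilde v|_{\bH_p^1}\leq C(p)[\![\mathsf M]\!]$. Apply Lemma \ref{iw} with
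$\bar X$, $(W,\bar W)$ and $\zeta$ in place of $X$, $W$ and $\eta$. For
$\varphi\in\cS$ we get
\[
\langle\tilde v(t),\varphi\rangle=\langle\mathsf M_t,\varphi\rangle
+\int_0^t\langle\tilde v(s),(\cA_s^+-J_\lambda)^*\varphi\rangle\,ds+\mathsf m_t .
\]
Here $\mathsf m$ is a sum of stochastic integrals with respect to $\bar W$ and
$\bar q$, and
\[
\langle\mathsf m\rangle_T\leq C(\varphi)\sup_t|V(t)|_p^2\int_0^Tn(t)\,dt .
\]

The process $\mathsf m$ is also a local martingale for the augmentation of
$(\F\otimes\bar\F_t)$. The events $\Omega_k=\{\int_0^Tn\,dt\leq k\}$ belong to
the initial $\sigma$-algebra of this filtration, and $1_{\Omega_k}\mathsf m$ is
a martingale by Davis' inequality. Hence $\bar\E\mathsf m_t=0$ a.s., where
$\bar\E$ denotes integration over $\bar\Omega$. Therefore $v=\bar\E\tilde v$
satisfies the equation. It is adapted, it is c\`adl\`ag in $L_p$ by dominated
convergence, and it obeys both bounds by Jensen's inequality.
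\end{proof}

\begin{proof}[Proof of Theorem \ref{thmadd}]
Suppose first that $\cA_t=A_t$, or that $\cA_t=\tilde A_t$ and (P) holds. Then
$\cA_t$ is a L\'evy operator. The real part of the symbol of $-\cA_t$ is at
least $a$, so Proposition \ref{pos} applies. Put $\kappa=0$ in this case. In
the remaining case Proposition \ref{signed} applies, and we put $\kappa=4$.

In both cases $\cA^+_t=\cA_t-\kappa\gamma(t,D)$ is a L\'evy operator. Let $v$
be given by Lemma \ref{damp}, and let $z$ solve (\ref{det}) with the free term
$f+Jv+\kappa\gamma(t,D)v$. By Corollary \ref{mult}, the $\bL_p$-norm of this
term is at most $|f|_{\bL_p}+C[\![\mathsf M]\!]$. Then $u=v+z$ solves
(\ref{add}) and satisfies the estimate.
\end{proof}

\section{General model}

\subsection{Proof of Theorem \ref{main}}

\emph{Uniqueness} follows from Corollary \ref{red}(a) and uniqueness for
(\ref{det}).

\smallskip
\emph{Existence.} Suppose for the moment that $\Lambda g\in\bG^0_p(\pi)$ and
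$I(g,h)\in\bL_p$. Then Theorem \ref{thmadd} solves (\ref{reduced}), and
Corollary \ref{red}(b) gives a solution of (\ref{eq}) with
\begin{equation}\label{pre}
|u|_{\bH^1_p}\leq C\Big(|u_0|_{\bB_p^{1-1/p}}+|f+I(g,h)|_{\bL_p}
+|\Lambda g|_{\bG^0_p(\pi)}+|\Phi|_{\bG_p^0(\Pi)}+|h|_{\bH_p^{1/2}(Y)}\Big).
\end{equation}
It remains to remove the two additional hypotheses.

Let $p<2$. Then $h=0$ and $|\Lambda g|_{\bG_p^0(\pi)}=|g|_{\bG^0_p(\pi)}$. We
use the identity $2\int_0^\infty Je^{-2\tau J}d\tau=1$, H\"older's inequality,
and (\ref{n1}) with the exponent $p'>2$. For $\varphi\in\cS$ this gives
\begin{align*}
\int|\langle\Lambda g-g,\varphi\rangle|\,\pi_t(dy)
&\leq2\int\!\!\int_0^\infty
\big|\langle Je^{-\tau J}g,(\theta_y-1)e^{-\tau J}\varphi\rangle\big|\,d\tau\,\pi_t(dy)\\
&\leq C(p,K)\Big(\int|g(t,\cdot,y)|^p_{B_p^{1-1/p}}\pi_t(dy)\Big)^{1/p}|\varphi|_{p'} .
\end{align*}
So $|I(g,0)|_{\bL_p}\leq C|g|_{\bG_p^0(\pi)}$, and (\ref{pre}) gives
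(\ref{est}).

Let $p\geq2$. By Theorem \ref{thmadd} with $\cA_t=A_t$, the problem
\[
dv=(A_tv-\lambda v+f)\,dt+h\,dW+\int g\,dq+\int\Phi\,d\eta,\qquad v(0)=u_0,
\]
has a solution satisfying (\ref{est}). Put $g'=(\theta_y-1)v(t-)$ and
$h'=\sigma^i\partial_iv(t-)$. Then $\Lambda g'=(1-\theta_{-y})v(t-)$, and
$I(g',h')=2\gamma(t,D)v$ by (\ref{I}). Apply (\ref{n1}) to $Jv$, (\ref{n2}) to
$J^{1/2}v$, and Corollary \ref{mult} to $v$. We obtain
\[
|g'|_{\bG^0_p(\pi)}+|\Lambda g'|_{\bG^0_p(\pi)}+|h'|_{\bH_p^{1/2}(Y)}
+|I(g',h')|_{\bL_p}\leq C(p,K)|v|_{\bH_p^1}.
\]
Hence (\ref{eq}) with the input functions $g',h'$, and all others zero, has a
solution $u'$. By (\ref{pre}), $|u'|_{\bH^1_p}\leq C|v|_{\bH_p^1}$. The sum
$u=v+u'$ solves (\ref{eq}) and satisfies (\ref{est}). In case (P), every
constant used for this estimate depends only on $p,K,M,\delta$. \qed

\subsection{Proof of Theorem \ref{nec}}

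Let $\cR$ be the operator (\ref{R}) for $\tilde A_t=-\psi(t,D)$. If $f\in\bL_p$
is band-limited, then by Corollary \ref{red}(b) the process $\theta_X\cR f$
solves (\ref{eq}) with the free term $\theta_Xf$. So
$|J\cR f|_{\bL_p}\leq2C_0|f|_{\bL_p}$ for complex band-limited $f$.

Fix $\xi$ and a bounded complex predictable process $\phi$. Put
\[
\cR^\xi\phi(t)=\int_0^t\exp\Big\{-\int_s^t(\lambda+\psi(r,\xi))\,dr\Big\}\phi(s)\,ds .
\]
Take $f_\eps=\eps^{d/p}\phi(t)e^{i(\xi,x)}\varphi(\eps x)$, where
$\hat\varphi\in C_0^\infty$ and $|\varphi|_p=1$. By Fourier inversion and
dominated convergence, a.s.\ for all $(t,x)$,
\[
\eps^{-d/p}|J\cR f_\eps(t,x/\eps)|\to\Psi(\xi)|\cR^\xi\phi(t)||\varphi(x)|,
\qquad\eps\to0 .
\]
Fatou's lemma gives
\begin{equation}\label{scalar}
\Psi(\xi)|\cR^\xi\phi|_{L_p((0,T)\times\Omega)}\leq2C_0|\phi|_{L_p((0,T)\times\Omega)} .
\end{equation}

We deduce exponential decay by an argument in the spirit of Datko \cite{Da}.
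Fix $s<t$ and $F\in\F_s$. Write $\Psi=\Psi(\xi)$, and put
\begin{gather*}
c=\frac1{4C_0},\qquad\ell=\frac{\ln4}{c\Psi},\qquad w(r)=e^{c\Psi(r-s)},\\
\mathcal E(r)=1_F\exp\Big\{-\int_s^r(\lambda+\psi(r',\xi))\,dr'\Big\},\qquad
y(r)=\E|\mathcal E(r)|^p .
\end{gather*}
Since $a\geq-K\Psi$, the process $\mathcal E$ is bounded, and
\begin{equation}\label{slow}
y(r')\leq C_2\,y(r)\quad\text{for }0\leq r'-r\leq\ell,\qquad C_2=4^{pK/c}.
\end{equation}

Let $\|\cdot\|$ be the norm of $L_p((s,t),y(r)dr)$. For
$\phi=1_{(s,t]}w\mathcal E$ we have $\cR^\xi\phi=(w-1)\mathcal E/(c\Psi)$ on
$(s,t]$. So (\ref{scalar}) gives $\|w-1\|\leq\frac12\|w\|$, whence
$\|w\|\leq2\|1\|$. Since $1\leq1_{(s,s+\ell]}+w/4$ on $(s,t]$, it follows that
$\|w\|\leq4\|1_{(s,s+\ell]}\|$. If $t-s\geq\ell$, then by (\ref{slow})
\[
\ell\,4^{-p}C_2^{-1}w(t)^py(t)\leq\|w\|^p\leq4^p\ell\,C_2\PP(F).
\]
If $t-s<\ell$, then $w(t)^py(t)\leq4^pC_2\PP(F)$ directly. In both cases
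\[
y(t)\leq16^pC_2^2\,e^{-pc\Psi(t-s)}\,\PP(F).
\]
As $F\in\F_s$ is arbitrary, this is (\ref{C}). \qed

\subsection{Proof of Proposition \ref{counter}}

We find a difference operator that is not dissipative on $\ell_p(\mathbb Z)$,
and then place many independent copies of it on the line. For $0<\eps<1$ put
\[
a_0(\xi)=(4+\eps)(1-\cos\xi)-(1-\cos2\xi)=2(1-\cos\xi)^2+\eps(1-\cos\xi).
\]
On $\mathbb Z$ we have $a_0(D)=\frac12\Delta^2-\frac\eps2\Delta$, where
$\Delta$ is the second difference.

\smallskip
$1^0$. Let first $p<2$, and write $v^*=|v|^{p-1}\operatorname{sgn}v$. Take
$\chi\geq0$ equal to one near zero, with $\chi,\chi^{p-1}\in C^2_0(\R)$. Put
$v(k)=k\chi(k/R)-\kappa1_{k=1}$, where $0<\kappa<1$, and consider
$\sum_k\Delta v(k)\Delta v^*(k)$. The function $\Delta v$ vanishes except near
$k=1$ and where $|k|$ is comparable to $R$. The latter region contributes
$O(R\cdot R^{-1}\cdot R^{p-3})$, which tends to zero. So, as $R\to\infty$, the
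sum tends to
\[
-\kappa\Delta^2v^*(1)=-\kappa\big[3^{p-1}-4\cdot2^{p-1}+6(1-\kappa)^{p-1}-1\big].
\]
The function $3^r-4\cdot2^r+5$ decreases strictly on $[0,1]$ and vanishes at
$r=1$. So the limit is negative for small $\kappa$. For large $R$ and small
$\eps$ we thus have $\sum v^*a_0(D)v<0$. Hence $e^{-ta_0(D)}$ has norm greater
than one on $\ell_p$ for small $t>0$. By duality, such an $\eps$ exists for
$p>2$ as well.

For either range of $p$ we can therefore fix $\eps$, a finitely supported $v$
with $|v|_{\ell_p}=1$, a number $\varrho>1$ and an interval $I\subset(0,T)$
such that $|e^{-ta_0(D)}v|_{\ell_p}\geq\varrho$ for $t\in I$.

\smallskip
$2^0$. Let $y_n\in(0,1/2)$ be rationally independent numbers with
$\sum y_n^2<\infty$, to be chosen. Put $b=B=\sigma=0$ and
\[
\mu=\frac{4+\eps}2\sum_n(\delta_{y_n}+\delta_{-y_n}),\quad
\pi=\frac12\sum_n(\delta_{2y_n}+\delta_{-2y_n}),\quad
\Psi=1+\sum_n(1-\cos y_n\xi).
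\]
Then $a=\sum_na_0(y_n\xi)$, and the bounds on $a$ and $\gamma$ in the statement
hold. Let $a_k$ and $\Psi_k$ be the same expressions with the sums restricted
to $n\leq k$.

Suppose that $y_1,\dots,y_k$ have been chosen. Take a real $\varphi$ with
$\hat\varphi\in C_0^\infty$ and $|\varphi|_p=1$, and put
\[
u_k(x)=\sum_{i\in\mathbb Z^k}v(i_1)\cdots v(i_k)\,r^{-1/p}
\varphi\Big(\frac{x-i_1y_1-\dots-i_ky_k}r\Big).
\]
The operator $e^{-ta_k(D)}$ replaces $v$ in this formula by
$e^{-ta_0(D)}v\in\ell_1$. The points $\sum i_ny_n$ are distinct. So, as
$r\to0$,
\[
|u_k|_p\to1,\qquad|e^{-ta_k(D)}u_k|_p\to|e^{-ta_0(D)}v|^k_{\ell_p}.
\]
The norm of $\Psi_k(D)$ on $L_p$ is at most $1+2k$. By Fatou's lemma we can
therefore fix $r$ so that
\begin{equation}\label{bad}
|\Psi_k(D)u_k|_p<2(1+2k),\qquad
\int_I|e^{-ta_k(D)}u_k|_p^p\,dt>\tfrac12|I|\varrho^{kp}.
\end{equation}
On the compact support of $\hat u_k$, the functions $a-a_k$ and $\Psi-\Psi_k$,
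and each of their derivatives, are $O(\sum_{n>k}y_n^2)$. Choosing the $y_n$
inductively and small enough, we keep (\ref{bad}) for every $k$ with $a,\Psi$
in place of $a_k,\Psi_k$.

By Corollary \ref{red}(b), $u(t)=\theta_{X_t}e^{-ta(D)}u_k$ solves (\ref{eq})
with initial value $u_k$ and all other input functions zero. Since $\Psi(0)=1$,
we have $\|e^{-\tau J}\|_p\leq e^{-\tau}$. Therefore
\[
|u|^p_{\bH^1_p}\geq|u|^p_{\bL_p}>\tfrac12|I|\varrho^{kp},\qquad
|u_k|_{B_p^{1-1/p}}\leq|Ju_k|_p<2(1+2k).
\]
For large $k$ this contradicts (\ref{est}). \qed

\end{document}
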